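\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathbf e}
\newcommand{\J}{\mathbf J}
\newcommand{\pf}{\noindent{\sl Proof.} }
\newcommand{\qed}{$\Box$\medskip}

\title{Bihamiltonian flows and small denominators in elliptic
hydrodynamics and on non-commutative tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khesin, Levin and Olshanetsky found compatible linear and quadratic Poisson brackets for the elliptic rotators on ${\rm GL}(N,\C)$, on the non-commutative torus and on $SDiff(T^2)$. In infinite dimension these structures contain small denominators. We determine when they define a bihamiltonian dynamical system, and we solve this system locally in time. On a smooth non-commutative torus of any dimension, the hierarchy exists and generates commuting local flows if and only if its frequencies are Diophantine. The flows are then obtained from one linear $\bar\partial$-equation on the elliptic curve. In the analytic class the flows exist under the Bruno condition, uniformly in the deformation parameter. This covers the elliptic hydrodynamics, for which the smooth statement is false. We also prove that solutions of the ${\rm GL}(N,\C)$ rotators converge to these flows on a time interval independent of $N$. Finally, we find a real form that is the geodesic equation of a positive definite right-invariant metric on the group of Hamiltonian diffeomorphisms of a torus.
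\end{abstract}

\tableofcontents

\section{Introduction}

The integrability of an infinite-dimensional system is usually established algebraically, by exhibiting a Lax pair, two compatible brackets and a sequence of integrals in involution. It is a separate problem to show that the resulting vector fields have trajectories. In this paper we solve this problem, locally in time, for the elliptic rotator on the non-commutative torus (NCT) and for the elliptic hydrodynamics.

Both hierarchies begin with the equation
$$
\partial_tS=[S,\wp(\bar\partial)S]\,.
$$
Here the bracket is the Moyal or the Poisson bracket on $T^2$, and $\wp(\bar\partial)$ multiplies the Fourier mode $\alpha\in\Z^2$ by $\wp(\epsilon_1\alpha_1+\tau\epsilon_2\alpha_2)$, with irrational $\epsilon_1,\epsilon_2$. Such equations were introduced in \cite{O1} as large $N$ analogues of the elliptic rotator of \cite{RS}. The main theorem of Khesin, Levin and Olshanetsky \cite{KLO} equips the rotator and these analogues with a linear-quadratic Poisson pencil and a recursion for the integrals.

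The finite-dimensional side of this theorem is now well developed. There are pencils for Lax operators with several poles \cite{HH,CLOZ}, and for other solutions of the associative Yang--Baxter equation \cite{PS}. The infinite-dimensional systems were taken up again in \cite{O2,AALOZ}. To our knowledge, however, no existence theorem has been proved for any of their flows. The phase space of \cite{KLO} is defined by convergence conditions on the integrals, and it is not identified there with a space of functions.

The difficulty is that the points $\epsilon_1\alpha_1+\tau\epsilon_2\alpha_2$ accumulate at the pole of $\wp$. By Dirichlet's theorem the multiplier is at least of order $|\alpha|^2$ for infinitely many $\alpha$. The equation therefore loses at least two derivatives, and even the Cauchy--Kovalevskaya theorem does not apply to it.

We use the integrability to overcome this loss. As in the finite-dimensional Hitchin systems \cite{Hi,RS}, a flow of the hierarchy is a linear deformation of the $\bar\partial$-operator of a bundle over an elliptic curve. For ${\rm GL}(N,\C)$ the adjoint bundle is rigid, and the gauge transformation that undoes the deformation solves the equations. In our case the bundle is an infinite sum of flat line bundles that accumulate at the trivial one. Its rigidity is a problem of small denominators, of the kind Arnold met for neighborhoods of elliptic curves \cite{Ar}. We prove the rigidity by a KAM iteration, which yields all the flows at once.

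The same estimates hold for ${\rm GL}(N,\C)$ uniformly in $N$, and this gives a convergence theorem for the large $N$ limit. For the ordinary Euler equation, the corresponding statement is Gallagher's theorem \cite{Ga} on Zeitlin's matrix approximation.

\section{Main results}

{\sl 1. The general setup}\\
Fix $d\ge2$, a real number $\theta$, and a non-zero real skew form $\omega$ on $\R^d$. We scale it so that $|\omega(\alpha,\beta)|\le|\alpha||\beta|$, where $|\alpha|=\sum|\alpha_i|$. For $d=2$ we take $\omega=\alpha_1\beta_2-\alpha_2\beta_1$. Consider the series $S=\sum_{\alpha\in\Z^d}S_\alpha T_\alpha$ with the operations
$$
T_\alpha T_\beta=e^{\pi i\theta\omega(\alpha,\beta)}T_{\alpha+\beta}\,,\quad
[T_\alpha,T_\beta]=C_\theta(\alpha,\beta)T_{\alpha+\beta}\,,\quad
C_\theta=\frac{\sin\pi\theta\omega}{\pi\theta}\,,\quad \tr S=S_0\,.
$$
For $\theta\ne0$ this is the NCT, and $[f,g]=(fg-gf)/\kappa$ with $\kappa=2\pi i\theta$. For $\theta=0$ we put $C_0=\omega$. Then $T_\alpha=\e(\alpha\cdot x)$, where $\e(x)=e^{2\pi ix}$, and we have a Poisson bracket on $T^d$. In both cases $\ad_f$ is a derivation of the product, $\tr[f,g]=0$ and $\tr fg=\tr gf$. We write $f\circ g=\frac12(fg+gf)$.

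We use the submultiplicative norms
\begin{equation}\label{norms}
\|S\|_s=\sum(1+|\alpha|)^s|S_\alpha|\,,\qquad |S|_\rho=\sum e^{\rho|\alpha|}|S_\alpha|\,.
\end{equation}
The smooth algebra $\A^\infty$ consists of the series with all $\|S\|_s$ finite. The analytic algebra $\A^{an}$ is the union of the spaces $\A_\rho=\{|S|_\rho<\infty\}$, $\rho>0$. A solution of an evolution equation is a $C^1$ curve in $\A^\infty$, respectively a curve that is locally $C^1$ in some $\A_\rho$.

\bigskip\noindent
{\sl 2. Elliptic rotators and small denominators}\\
Let $E=\C/\Lambda$, $\Lambda=\Z+\tau\Z$. Choose frequencies $a,b\in\R^d$ and put
$$
u_\alpha=a\cdot\alpha+\tau\,b\cdot\alpha\,,\qquad \delta_\alpha={\rm dist}(u_\alpha,\Lambda)\,.
$$
We assume that $\delta_\alpha>0$ for $\alpha\neq0$. The elliptic rotator is the system
\begin{equation}\label{ER}
\partial_tS=[S,\J S]\,,\qquad \J S=\sum_{\alpha\ne0}\wp(u_\alpha)S_\alpha T_\alpha\,,\qquad H=-\tfrac12\tr(S\,\J S)\,.
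\end{equation}
The systems of \cite{KLO} correspond to
\begin{equation}\label{KLOcase}
d=2\,,\qquad a=(\epsilon_1,0)\,,\qquad b=(0,\epsilon_2)\,.
\end{equation}
For $\theta\neq0$, our $\epsilon_j$ is the number denoted there by $\theta\epsilon_j$.

Let $\Psi\ge1$ be a non-decreasing function such that $\Imm\tau/\delta_\alpha\le\Psi(|\alpha|)$ for all $\alpha\ne0$. The frequencies are Diophantine, Bruno or subexponential if $\Psi$ can be chosen so that, respectively,
$$
{\rm(Dio)}\ \ \Psi(K)\le c_0K^\nu,\qquad
{\rm(Br)}\ \ \sum_n\frac{\log\Psi(2^n)}{2^n}<\infty,\qquad
{\rm(Sub)}\ \ \log\Psi(K)=o(K).
$$
Each condition implies the next one, and (Dio) holds for almost all frequencies.

\bigskip\noindent
{\sl 3. The hierarchy}\\
With the function $\phi$ of the Appendix, the Lax operator is
\begin{equation}\label{Lax}
L=L_S(z)=S_0+\sum_{\alpha\ne0}S_\alpha\varphi_\alpha(z)T_\alpha\,,\qquad
\varphi_\alpha(z)=\e\big((b\cdot\alpha)z\big)\,\phi(u_\alpha,z)\,.
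\end{equation}
For $k\geq0$ and a smooth function $\mu$ on $E$ that vanishes near $z=0$, put
$$
H_{k,\mu}=\frac1{k+1}\int_E\mu\,\tr L^{k+1}\,d^2z\,.
$$
The function $\tr L^{k+1}$ is elliptic, with a pole of order at most $k+1$. As $\mu$ varies we obtain all its coefficients in the basis $1,\wp,\wp',\dots$, and hence all the integrals of \cite{KLO}.

Let $\Pi_1$ and $\Pi_2$ be the linear and the quadratic $r$-matrix structures. They are written out in (\ref{Pi}) below. Put $X_{k,\mu}=\Pi_1\nabla H_{k,\mu}$. Fix finitely many pairs $(k_j,\mu_j)$ with $k_j\ge1$, and consider the Cauchy problem
\begin{equation}\label{CP}
\partial_{t_j}S=X_{k_j,\mu_j}(S)\quad(j=1,\dots,m)\,,\qquad S|_{t=0}=S^0\,.
\end{equation}

\begin{theorem}\label{main}
{\bf i)} Let $\A=\A^\infty$ under {\rm(Dio)}, or $\A=\A^{an}$ under {\rm(Sub)}. Then $\Pi_1,\Pi_2$ are compatible Poisson structures on the whole of $\A$. The functionals $H_{k,\mu}$ are finite and are in involution for both structures, and
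$$
\Pi_2\nabla H_{k,\mu}=\Pi_1\nabla H_{k+1,\mu}\,,\qquad
\Pi_2\nabla S_0=\Pi_1\nabla H=[S,\J S]\,.
$$
{\bf ii)} Let $\theta\ne0$ and assume {\rm(Dio)}. There is $c>0$ such that (\ref{CP}) has a solution $\Phi_t(S^0)\in\A^\infty$, holomorphic in $(t,S^0)\in\C^m\times\A^\infty$ on the domain
$$
\sum_j|t_j|\,\|S^0\|_{2\nu+1}^{k_j}<c\,.
$$
Each equation has no other solution with this initial value. The flows commute and conserve all $H_{k,\mu}$. They are given by
\begin{equation}\label{sol}
\Phi_t(S^0)=g(0)^{-1}S^0g(0)\,,
\end{equation}
where $g(z)$ is the non-zero solution, unique up to a factor, of the linear equation
\begin{equation}\label{dbar}
2i\theta\,\partial_{\bar z}g=(A-\tr A)\,g\,,\qquad A=\sum_jt_j\mu_jL_{S^0}^{k_j}\,,
\end{equation}
in the space $\Gamma^\infty$ of Section \ref{sec-sections}.\\
{\bf iii)} Let $\theta\in\R$ be arbitrary, assume {\rm(Br)}, and let $\rho>\rho'>0$. There is $c>0$, independent of $\theta$, such that (\ref{CP}) has a solution $\Phi_t(S^0)\in\A_{\rho'}$, holomorphic in $(t,S^0)\in\C^m\times\A_\rho$ on the domain
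\begin{equation}\label{dom}
\sum_j|t_j|\,|S^0|_\rho^{k_j}<c\,.
\end{equation}
It is unique in $\A^{an}$, the flows commute and conserve all $H_{k,\mu}$, and $|\Phi_t(S^0)|_{\rho'}\le2|S^0|_\rho$. The solution is continuous in $\theta$, in particular at $\theta=0$.\\
{\bf iv)} If {\rm(Dio)} fails, the series $H$ diverges at some point of $\A^\infty$. Suppose in addition that for some $c_1,l>0$ and all $\alpha\ne0$
\begin{equation}\label{nd}
\max_i|C_\theta(e_i,\alpha)|\ge c_1|\alpha|^{-l}\delta_\alpha\,,
\end{equation}
where $e_i$ is the standard basis of $\Z^d$. Then for some $S^0\in\A^\infty$ equation (\ref{ER}) has no solution on any time interval. The same statements hold with {\rm(Sub)} and $\A^{an}$ in place of {\rm(Dio)} and $\A^\infty$.\\
{\bf v)} For $\theta=0$ statement {\bf ii)} is false for all Diophantine frequencies, and some of the solutions in {\bf iii)} have a finite life span.
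\end{theorem}

In the case (\ref{KLOcase}), the algebraic identities in part {\bf i)} are those of \cite{KLO}. What is new in that part is the phase space on which they hold, together with the arbitrary dimension and frequencies. Parts {\bf ii)}--{\bf v)} have no counterpart in \cite{KLO}.

In the case (\ref{KLOcase}), $\delta_\alpha$ is comparable to $\|\epsilon_1\alpha_1\|_\Z+\|\epsilon_2\alpha_2\|_\Z$, where $\|\cdot\|_\Z$ is the distance to the nearest integer. Condition (\ref{nd}) then holds if $\theta=0$, if $\theta$ is a non-Liouville irrational, or if $\epsilon_1=\epsilon_2=\theta$. This gives the following

\begin{cor}
The hierarchy of \cite{KLO} on the smooth NCT has finite Hamiltonians and commuting local flows if and only if neither $\epsilon_1$ nor $\epsilon_2$ is a Liouville number. The hierarchy of the elliptic hydrodynamics is locally well posed in the analytic class whenever $\epsilon_1$ and $\epsilon_2$ are Bruno numbers.
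\end{cor}

\noindent
{\sl 4. The large $N$ limit and a real form}\\
For odd $N$ we identify ${\rm gl}(N,\C)$, as a vector space, with the span of the $T_\alpha$ with $|\alpha_1|,|\alpha_2|<N/2$. Let $\pi_N$ be the truncation to these modes.

\begin{theorem}\label{largeN}
In the case (\ref{KLOcase}), let $\epsilon_1,\epsilon_2$ be non-Liouville and $\theta\in\R$. For all large primes $N$ one can choose elliptic rotators on ${\rm GL}(N,\C)$, independently of the initial data, whose flows $\Phi^N$ have the following property. For $\rho>\rho'>0$ there is $c>0$, independent of $N$, such that $\Phi^N_t(\pi_NS^0)$ is defined on the domain (\ref{dom}) and
$$
\lim_{N\to\infty}|\Phi^N_t(\pi_NS^0)-\Phi_t(S^0)|_{\rho'}=0\,.
$$
\end{theorem}

The operator $\J$ in the case (\ref{KLOcase}) is not real. The general frequencies allow a choice for which it is real and positive.

\begin{cor}\label{real}
Let $\tau\in i\R$, $b=0$, and assume {\rm(Br)}. Then (\ref{ER}) preserves the real subspace $S_{-\alpha}=\overline{S_\alpha}$, $S_0=0$. On this subspace it is the Euler--Arnold equation of the positive definite metric
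\begin{equation}\label{metric}
(\psi,\psi)=\sum_{\alpha\ne0}\frac{|\psi_\alpha|^2}{\wp(a\cdot\alpha)}\,.
\end{equation}
The real and imaginary parts of the $H_{k,\mu}$ are its integrals in involution. For $\theta=0$ and non-degenerate $\omega$, this is a right-invariant metric on the group of analytic Hamiltonian diffeomorphisms of $T^d$.
\end{cor}

\section{The bihamiltonian structure}

In this section $\A$ is as in part {\bf i)} of Theorem \ref{main}. In both cases, multiplication of the coefficients by $\Psi(|\alpha|)$ maps $\A$ to itself.

\subsection{The Lax operator and the $r$-matrix}\label{sec-sections}

Let $\mathcal L_\alpha$ be the flat line bundle on $E$ whose sections satisfy
$$
f(z+1)=\e(b\cdot\alpha)f(z)\,,\qquad f(z+\tau)=\e(-a\cdot\alpha)f(z)\,.
$$
For $z=y_1+\tau y_2$, a section expands in the functions
$$
\e\big((b\cdot\alpha+m_1)y_1+(m_2-a\cdot\alpha)y_2\big)\,,\qquad m_1,m_2\in\Z\,.
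$$
Let $\|f\|_W$ be the sum of the moduli of its coefficients. This norm is submultiplicative and bounds $\sup|f|$.

The operator $D=\pi^{-1}\partial_{\bar z}$ multiplies the above functions by $(u_\alpha+m_1\tau-m_2)/\Imm\tau$. Hence it is invertible for $\alpha\ne0$, and
\begin{equation}\label{Dinv}
\|D^{-1}f\|_W\le\Psi(|\alpha|)\|f\|_W\,,\qquad D^{-1}f(z)=\int_E\varphi_\alpha(z-w)f(w)\,d^2w\,.
\end{equation}
The second formula holds because $\varphi_\alpha$ is a meromorphic section of $\mathcal L_\alpha$ whose only pole is at $0$, simple and with residue $1$.

From now on a {\sl section} is a series $F=\sum F_\alpha(z)T_\alpha$, where $F_\alpha$ is a section of $\mathcal L_\alpha$. Replacing $|S_\alpha|$ by $\|F_\alpha\|_W$ in (\ref{norms}), we obtain the spaces $\Gamma^\infty$, $\Gamma_\rho$, $\Gamma^{an}$. We write $\Gamma$ for the one that corresponds to $\A$. Products and brackets are taken pointwise in $z$, and $D$ is a derivation of both. Put
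$$
RF=\sum_{\alpha\ne0}(D^{-1}F_\alpha)T_\alpha\,,\qquad \langle F,F'\rangle=\int_E\tr(FF')\,d^2z\,.
$$
Then $R$ maps $\Gamma$ to $\Gamma$ and $DRF=F-\tr F$. Integration by parts shows that $R$ is skew. By (\ref{Dinv}), its kernel is the elliptic $r$-matrix
$$
r(z-w)=\sum_{\alpha\ne0}\varphi_\alpha(z-w)\,T_\alpha\otimes T_{-\alpha}\,.
$$

We call a smooth function $\eta$ on $E$ a {\sl cut-off} if $\eta/z$ is smooth near $0$.

\begin{lemma}\label{laxlem}
$a)$ For each cut-off, $\|\eta\varphi_\alpha\|_W\le C_\eta\Psi(|\alpha|)$. In particular, $\eta L_S\in\Gamma$.\\
$b)$ Let $\tilde L$ be a section over $E\setminus0$ such that $D\tilde L=0$ and $\eta\tilde L\in\Gamma$ for all cut-offs. Then $\tilde L=L_S$, where $S=\tr\tilde L+{\rm Res}_0\,\tilde L\in\A$.
\end{lemma}
\pf
$a)$ The function $\varphi_\alpha$ depends only on $(a\cdot\alpha,b\cdot\alpha)$ modulo $\Z^2$. Take the representative in $[-\frac12,\frac12]^2$. Then $|\vartheta(u_\alpha)|\ge{\rm const}\cdot\delta_\alpha$, and $\vartheta(u_\alpha)\eta\varphi_\alpha$ is bounded in $C^2$ uniformly in $\alpha$. On a two-dimensional torus the $C^2$ norm controls $\|\cdot\|_W$.

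$b)$ The components of $\tilde L$ are holomorphic on $E\setminus0$ and have at most simple poles. The residue is the value at $0$ of a section from $\Gamma$, so it lies in $\A$. The trace is an elliptic function with at most one simple pole, so it is constant. The other components are determined by their residues, since $\mathcal L_\alpha$ has no holomorphic sections for $\alpha\neq0$. \qed

\subsection{The Poisson pencil and the recursion}

Let $\Gamma_c\subset\Gamma$ consist of the sections that vanish near $z=0$. A section $P\in\Gamma_c$ defines a covector $P^\flat\in\A$ by $\tr(P^\flat S)=\langle P,L_S\rangle$.

Every $\xi\in\A$ arises in this way. Let $\chi$ be a smooth radial function supported in a small annulus around $0$, with $\int\chi\,d^2z=1$. Integration against $\chi$ extracts the constant term of a Laurent series. Hence $P=\chi(z)\big(\xi_0+z(\xi-\xi_0)\big)$ has $P^\flat=\xi$.

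For $P\in\Gamma_c$ define
\begin{equation}\label{Pi}
\Pi_1P=[L,RP]-R[L,P]\,,\qquad
\Pi_2P=[L,R(L\circ P)]-L\circ R[L,P]\,.
\end{equation}
This is the operator form of the $r$-matrix brackets \cite{STS,LP,Li}. It makes sense for all $\theta$, including $\theta=0$.

The bracket of two functionals is $\{f_1,f_2\}_i=\tr(\nabla f_2\,\Pi_i\nabla f_1)$. Inserting the kernel of $R$, one recovers, up to normalization, the brackets of \cite{Sk,KLO}:
$$
\{L_1(z),L_2(w)\}_1=[r,L_1(z)+L_2(w)]\,,\qquad \{L_1(z),L_2(w)\}_2=[r,L_1(z)L_2(w)]\,,
$$
where $r=r(z-w)$.

\begin{prop}\label{pencil}
The formulae (\ref{Pi}) define compatible Poisson structures on $\A$. The first one is the Lie--Poisson structure $\Pi_1\xi=[\xi,S]$.
\end{prop}
\pf
Away from $z=0$ we have $DL=0$, so that
$$
D\,\Pi_2P=[L,L\circ P]-L\circ[L,P]=0\,.
$$
By Lemma \ref{laxlem}, $\Pi_2P$ is the Lax operator of an element of $\A$, with which we identify it. Since $R$ is skew,
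$$
\langle Q,\Pi_2P\rangle=\langle R[L,Q],L\circ P\rangle-\langle R[L,P],L\circ Q\rangle\,.
$$
This expression is skew in $P,Q$. It depends on $Q$ only through $Q^\flat$, and therefore on $P$ only through $P^\flat$. Thus $\Pi_2$ is a well defined bivector on $\A$.

The Jacobi identity states that, for fixed $P_1,P_2,P_3$, the derivative of $\langle P_1,\Pi_2P_2\rangle$ along $\Pi_2P_3$ has zero cyclic sum. Let $\theta\ne0$, and put $U_i=R(P_iL)$, $V_i=R(LP_i)$. Then $\kappa\Pi_2P_i=LU_i-V_iL$. The derivative of $\kappa\langle P_1,\Pi_2P_2\rangle$ along $Z=LU_3-V_3L$ equals
$$
\langle P_1Z,U_2\rangle-\langle P_2Z,U_1\rangle-\langle ZP_1,V_2\rangle+\langle ZP_2,V_1\rangle\,.
$$
With $m_{ijk}=\langle P_iV_j,LU_k\rangle$, the terms that contain both $U$ and $V$ are
$$
m_{231}-m_{123}+m_{213}-m_{132}\,,
$$
and they cancel in the cyclic sum. The cyclic sum of the remaining terms is
$$
\kappa\sum_{cyc}\Big(\langle LP_1,[V_2,V_3]\rangle-\langle P_1L,[U_2,U_3]\rangle\Big)
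=\kappa\int_ED\,\tr\big(V_1[V_2,V_3]-U_1[U_2,U_3]\big)\,d^2z=0\,.
$$

To treat $\theta=0$, write the cyclic sum by means of (\ref{Pi}). It is a series whose terms are continuous in $\theta$. It has a convergent majorant independent of $\theta$, because $|C_\theta(\alpha,\beta)|\le|\alpha||\beta|$. So it also vanishes at $\theta=0$.

As in \cite{KLO}, the shift $S\to S+\lambda$ takes $\Pi_2$ to $\Pi_2+\lambda\Pi_1$. Hence $\Pi_1$ is a Poisson structure compatible with $\Pi_2$.

Finally, (\ref{Dinv}) and (\ref{vfid}) give $(RP)(0)=-(P^\flat-\tr P^\flat)$. So $\Pi_1P$ has residue $[P^\flat,S]$ and zero trace. \qed

\begin{prop}\label{rec}
We have $\Pi_2\nabla H_{k,\mu}=\Pi_1\nabla H_{k+1,\mu}$ and
\begin{equation}\label{X}
X_{k,\mu}(S)=[S,R(\mu L^k)(0)]\,.
\end{equation}
The functionals $H_{k,\mu}$ are in involution for both structures. Moreover,
$$
H_{0,\chi}=S_0\,,\qquad H_{1,\chi}=\tfrac12S_0^2+H\,,\qquad X_{1,\chi}=[S,\J S]\,.
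$$
\end{prop}
\pf
The gradient of $H_{k,\mu}$ is represented by $P=\mu L^k\in\Gamma_c$, which commutes with $L$. Hence $\Pi_1P=[L,R(\mu L^k)]$ and $\Pi_2P=[L,R(\mu L^{k+1})]$. This gives the recursion and (\ref{X}).

The involutivity follows from $\langle\mu'L^{k'},[L,\,\cdot\,]\rangle=0$. The last formulae follow from (\ref{Dinv}), (\ref{vfid}) and $\int\chi\wp\,d^2z=0$. \qed

Propositions \ref{pencil} and \ref{rec} prove part {\bf i)} of Theorem \ref{main}.

\section{Rigidity of the bundle}

\subsection{The iteration}

Let $B$ be a small section with $\tr B=0$. We look for a transformation that takes $D+\ad_B$ to $D$. Adjoin $D$ to the Lie algebra of sections by $[D,F]=DF$. Then
\begin{equation}\label{gauge}
e^{\ad Y}(D+B)=D+e^{\ad Y}B-\sum_{j\ge0}\frac{\ad_Y^j\,DY}{(j+1)!}\,.
\end{equation}
Choose integers $K_0\le K_1\le\dots$, and let $\hat B_n$ be the part of $B_n$ with $|\alpha|\le K_n$. Starting from $B_0=B$, define
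$$
Y_n=R\hat B_n\,,\qquad D+B_{n+1}=e^{\ad Y_n}(D+B_n)\,,\qquad
G_n=e^{\ad Y_{n-1}}\cdots e^{\ad Y_0}\,.
$$
All $B_n$ are traceless, so $DY_n=\hat B_n$ and
\begin{equation}\label{step}
B_{n+1}=(B_n-\hat B_n)+\sum_{j\ge1}\frac1{j!}\ad_{Y_n}^j\Big(B_n-\frac{\hat B_n}{j+1}\Big)\,.
\end{equation}
Each norm of $B_n-\hat B_n/(j+1)$ is at most the same norm of $B_n$.

There are no resonant terms to keep. The only line bundle with cohomology is $\mathcal L_0$, and $T_0$ is central.

\begin{prop}\label{smooth}
Let $\theta\ne0$ and assume {\rm(Dio)}. Put $K_n=2^n$. There is $\varepsilon>0$ such that, for $B\in\Gamma^\infty$ with $\|B\|_{\nu+1}<\varepsilon$ and for every $s\geq0$,
$$
\|B_n\|_s+\|Y_n\|_s\le C(s)\,2^{-n}\|B\|_{s+\nu+1}\,.
$$
The operators $G_n$ converge to $G:F\mapsto g^{-1}Fg$. Here $g\in\Gamma^\infty$ is invertible, is holomorphic in $B$, and satisfies $\kappa Dg+Bg=0$.
\end{prop}
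\pf
The structure constants are bounded by $1/(\pi|\theta|)$. Also
$$
(1+|\beta_0+\dots+\beta_j|)^s\le(j+1)^s\sum_i(1+|\beta_i|)^s\,.
$$
Hence, for $\|Y\|_0\le1$,
$$
\|\ad_Y^jF\|_s\le\frac{(j+1)^{s+1}}{(\pi|\theta|)^j}\big(\|Y\|_0\|F\|_s+\|Y\|_s\|F\|_0\big)\,.
$$
Put $x_n=\Psi(K_n)\|B_n\|_0$, and recall that $\|Y_n\|_s\le\Psi(K_n)\|B_n\|_s$. As long as $x_n\le1$, formula (\ref{step}) gives
\begin{equation}\label{tame}
\|B_{n+1}\|_s\le2^{-np}\|B_n\|_{s+p}+C_sx_n\|B_n\|_s\qquad(s,p\ge0)\,.
\end{equation}

Let $s_0=\nu+1$ and $Q=3\cdot2^{s_0}$. We claim that, for small $\varepsilon$,
\begin{equation}\label{ind}
\|B_n\|_0\le Q\varepsilon\,2^{-ns_0}\,.
\end{equation}
This is true for $n=0$. Suppose it holds up to $n$. Then $x_i\le c_0Q\varepsilon2^{-i}$ for $i\le n$. By (\ref{tame}) with $s=s_0$, $p=0$,
$$
\|B_n\|_{s_0}\le\varepsilon\prod_{i<n}(1+C_{s_0}x_i)\le2\varepsilon\,.
$$
By (\ref{tame}) with $s=0$, $p=s_0$,
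$$
\|B_{n+1}\|_0\le(2+C_0Qx_n)\,\varepsilon\,2^{-ns_0}\le3\varepsilon\,2^{-ns_0}\,.
$$
This proves (\ref{ind}).

Now $\sum x_n$ is bounded, so (\ref{tame}) with $p=0$ gives $\|B_n\|_s\le C\|B\|_s$ for every $s$. By (\ref{tame}) with $p=s_0$, the numbers $b_n=2^{ns_0}\|B_n\|_s$ satisfy
$$
b_{n+1}\le C\|B\|_{s+s_0}+2^{s_0}C_sx_nb_n\,.
$$
The coefficient of $b_n$ is less than $\frac12$ from some index on, and this index depends only on $s$. Hence $b_n\le C\|B\|_{s+s_0}$, which gives the stated estimate.

Therefore the products $g_n=e^{-Y_0/\kappa}\cdots e^{-Y_{n-1}/\kappa}$ and their inverses converge in every norm $\|\cdot\|_s$, locally uniformly in $B$. We have $G_nF=g_n^{-1}Fg_n$ and $\kappa Dg_n+Bg_n=g_nB_n$. It remains to pass to the limit. \qed

For $\theta=0$ the bracket loses a derivative and there is no element $g$, so we work with the operators $G_n$ themselves. The choice of the $K_n$ in the next proof follows R\"ussmann's scheme, as presented by P\"oschel \cite{Po}.

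\begin{prop}\label{analytic}
Assume {\rm(Br)}, and let $\rho>\sigma>0$. There are $\varepsilon>0$ and integers $K_n$, depending only on $\Psi$ and $\sigma$, such that for all $\theta$ and all $|B|_\rho<\varepsilon$
$$
|B_n|_{\rho-\sigma}\le4^{-n}\varepsilon\,,\qquad |Y_n|_{\rho-\sigma}\le2^{-n}.
$$
For $\sigma\le r\le\rho$, the operators $G_n:\Gamma_r\to\Gamma_{r-\sigma}$ converge in norm, uniformly in $B$. Their limit $G$ is holomorphic in $B$ and has norm at most $2$.
\end{prop}
\pf
Let $Y$ contain only modes with $|\alpha|\le K$. From $|C_\theta|\le|\alpha||\beta|$ and $xe^{-hx}\le1/(eh)$ we get
$$
|[Y,F]|_{r-h}\le\frac{K|Y|_r}{eh}\,|F|_r\qquad(0<h\le r)\,.
$$
Apply this $j$ times with step $h/j$, and use $(j/e)^j\le j!$. The result is
\begin{equation}\label{lie}
\frac1{j!}|\ad_Y^jF|_{r-h}\le\Big(\frac{K|Y|_r}h\Big)^j|F|_r\,.
\end{equation}

Put $\Delta(K)=K^2\Psi(K)$ and $K_0=2^J$. Let $K_n$ be the largest integer with $\Delta(K_n)\le2^n\Delta(K_0)$. If $K_n<2^{i+1}$, then $2^n<\Delta(2^{i+1})$. Hence
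$$
\sum_n\frac1{K_n}\le\sum_{i\ge J}\frac{1+\log_2\Delta(2^{i+1})}{2^i}\,.
$$
By (Br), we can fix $J$ so that the numbers $h_n=3/K_n$ have sum at most $\sigma$. Put
$$
\rho_0=\rho\,,\qquad \rho_{n+1}=\rho_n-h_n\,,\qquad \varepsilon=\frac1{6\Delta(K_0)}\,.
$$

Suppose that $|B_n|_{\rho_n}\le4^{-n}\varepsilon$. Then $|Y_n|_{\rho_n}\le\Psi(K_n)4^{-n}\varepsilon\le2^{-n}$, and
$$
x_n:=\frac{K_n|Y_n|_{\rho_n}}{h_n}\le\frac{\Delta(K_n)4^{-n}\varepsilon}3\le\frac{2^{-n}}{18}\,.
$$
By (\ref{step}) and (\ref{lie}),
$$
|B_{n+1}|_{\rho_{n+1}}\le(e^{-3}+2x_n)|B_n|_{\rho_n}\le\tfrac14|B_n|_{\rho_n}\,,
$$
so the induction continues.

By (\ref{lie}), the operator $e^{\ad Y_n}-1:\Gamma_r\to\Gamma_{r-h_n}$ has norm at most $2x_n$ for $h_n\le r\le\rho_n$. Since $\prod(1+2x_n)\le e^{2/9}<2$, the statements about $G_n$ follow. \qed

\subsection{Properties of the limit}

In both cases the estimates also hold at each point $z$, and $(GF)(z)=G(z)F(z)$. Each $e^{\ad Y_n}$ preserves the product and the trace and fixes scalar functions. Hence so does $G$.

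In the next statement $F$ lies in $\Gamma^\infty$, respectively in $\Gamma_\rho$. In the analytic case the identities hold in $\Gamma_r$ for $0<r<\rho-\sigma$.

\begin{prop}\label{props}
$a)$ If $DF$ lies in the same space as $F$, then $D(GF)=G(DF+[B,F])$.\\
$b)$ If $B$ depends holomorphically on a parameter $t$ and $F$ does not depend on $t$, then
$$
\partial_t(GF)=[R\,G\,\partial_tB,\;GF]\,.
$$
\end{prop}
\pf
Adjoin $\partial_t$, as well as $D$, to the Lie algebra of sections. Define traceless sections $M_n$ by $M_0=0$ and
$$
\partial_t+M_{n+1}=e^{\ad Y_n}(\partial_t+M_n)\,,
$$
using (\ref{gauge}) with $\partial_t$ in place of $D$.

The operators $e^{\ad Y_n}$ preserve the brackets between $D+B_n$, $\partial_t+M_n$ and $G_nF$. This is the Leibniz rule applied term by term. The differentiated series converge by the estimates above, because $DY_n$, $\partial_tY_n$ and $D\partial_tY_n$ are again sections with $|\alpha|\le K_n$. We obtain
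\begin{align}
D(G_nF)+[B_n,G_nF]&=G_n(DF+[B,F])\,,\label{i1}\\
\partial_t(G_nF)+[M_n,G_nF]&=0\,,\label{i2}\\
\partial_tB_n-DM_n+[M_n,B_n]&=G_n\partial_tB\,.\label{i3}
\end{align}
Since $B_n\to0$, identity (\ref{i1}) gives $a)$.

By the Cauchy estimates in $t$, locally $\partial_tB_n\to0$ and $\partial_tY_n=O(2^{-n})$. In the analytic case this holds in the norms $|\cdot|_{\rho_n}$, and
$$
|M_{n+1}|_{\rho_{n+1}}\le(1+2x_n)\big(|M_n|_{\rho_n}+|\partial_tY_n|_{\rho_n}\big)\,.
$$
In the smooth case the same inequality holds in each norm $\|\cdot\|_s$, with the factor $e^{C\|Y_n\|_s}$. So the $M_n$ are bounded.

As $M_n$ is traceless, (\ref{i3}) gives
$$
M_n=R\big(\partial_tB_n+[M_n,B_n]-G_n\partial_tB\big)\ \longrightarrow\ -R\,G\,\partial_tB\,.
$$
Now (\ref{i2}) gives $b)$. \qed

\section{The flows of the hierarchy}

\subsection{Existence and uniqueness}

Let $L=L_{S^0}$, let $A$ be as in (\ref{dbar}), and put $B=\tr A-A$. Apply Lemma \ref{laxlem} with a cut-off equal to $1$ on the supports of the $\mu_j$. In the smooth and in the analytic case, respectively, it gives
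$$
\|B\|_{\nu+1}\le C\sum|t_j|\,\|S^0\|_{2\nu+1}^{k_j}\,,\qquad
|B|_{\rho-\sigma}\le C\sum|t_j|\,|S^0|_\rho^{k_j}\,,
$$
where $\sigma=(\rho-\rho')/2$.

So, for small $c$, Proposition \ref{smooth} applies on the domain of part {\bf ii)}. Proposition \ref{analytic}, with $\rho-\sigma$ in place of $\rho$, applies on the domain (\ref{dom}). In the latter case $c$ depends on the frequencies only through $\Psi$, and it does not depend on $\theta$. Define
$$
\Phi_t(S^0)=G(0)S^0\,.
$$
This map is holomorphic in $(t,S^0)$ and equals $S^0$ at $t=0$. In the analytic case it satisfies $|\Phi_t(S^0)|_{\rho'}\le2|S^0|_\rho$.

\begin{prop}\label{exist}
The function $S(t)=\Phi_t(S^0)$ solves (\ref{CP}), and $L_{S(t)}(z)=G(z)L(z)$. All $H_{k,\mu}$ are constant along it.
\end{prop}
\pf
Put $\tilde L(z)=G(z)L(z)$. For a cut-off $\eta$ we have $\eta\tilde L=G(\eta L)\in\Gamma$. The function $D\eta$ is also a cut-off, and $[B,\eta L]=0$. So Proposition \ref{props}$\,a)$ gives
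$$
D(\eta\tilde L)=(D\eta)\tilde L\,,
$$
and hence $D\tilde L=0$ away from $0$. The residue of $\tilde L$ is $G(0)(S^0-\tr S^0)$ and its trace is $\tr S^0$. By Lemma \ref{laxlem}, $\tilde L=L_{S(t)}$.

Since $G$ preserves products and traces, $\tr\tilde L^k=\tr L^k$. This is the conservation of the integrals. For the same reason,
$$
R\,G\,\partial_{t_j}B=-R(\mu_j\tilde L^{k_j})\,.
$$
Now Proposition \ref{props}$\,b)$ gives
$$
\partial_{t_j}(\eta\tilde L)=[\eta\tilde L,R(\mu_j\tilde L^{k_j})]\,.
$$
Take $\eta=z$ near $0$ and evaluate at $z=0$. By (\ref{X}), the result is (\ref{CP}). \qed

\begin{prop}\label{uniq}
Let $X=X_{k,\mu}$, and let $\Phi_t$ be its flow constructed above. Every solution of $\partial_tS=X(S)$ satisfies $S(t_1)=\Phi_{t_1-t_0}(S(t_0))$ for $t_1$ near $t_0$.
\end{prop}
\pf
The map $X$ is polynomial. Differentiating $\partial_t\Phi_t=X(\Phi_t)$ repeatedly, we find the Taylor series
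\begin{equation}\label{taylor}
\Phi_t(S)=\sum_n\frac{t^n}{n!}X^{(n)}(S)\,,\qquad X^{(0)}(S)=S\,,\quad X^{(n+1)}=dX^{(n)}\cdot X\,.
\end{equation}
Since $\Phi$ is holomorphic in $(t,S)$, it follows that $d\Phi_t(S)\cdot X(S)=\partial_t\Phi_t(S)$. In the analytic case we use this for $S\in\A_{\rho_1}$ and choose $\rho<\rho_1$, so that $X(S)\in\A_\rho$. Hence $\Phi_{t_1-t}(S(t))$ does not depend on $t$. \qed

Thus the solutions are unique and are analytic in time. Since $\Phi$ solves all the equations (\ref{CP}) simultaneously, uniqueness gives $\Phi_{t+t'}=\Phi_t\Phi_{t'}$ for small $t,t'$. So the flows commute.

In the smooth case, Proposition \ref{smooth} gives (\ref{sol}) and (\ref{dbar}). If $\tilde g$ is another solution of (\ref{dbar}), then $D(g^{-1}\tilde g)=0$, so $g^{-1}\tilde g$ is a constant scalar. This proves part {\bf ii)} of Theorem \ref{main}. In particular, a smooth solution on the NCT can be continued as long as the single norm $\|S\|_{2\nu+1}$ stays bounded.

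Of part {\bf iii)}, only the continuity in $\theta$ remains. We prove it together with Theorem \ref{largeN}.

\subsection{The dispersionless and large $N$ limits}

{\sl 1. The approximating rotators}\\
Consider the case (\ref{KLOcase}). Let $N$ be an odd prime, and let $l_N,p_1,p_2$ be integers not divisible by $N$. Replace $\theta$ by $\theta_N=2l_N/N$ and $\epsilon_j$ by $p_j/N$. Then the product, the bracket and the functions $\varphi_\alpha$ depend on the indices only modulo $N$.

The $T_\alpha$ with $\alpha\in(\Z/N)^2$ span the algebra of $N\times N$ matrices. After relabelling and rescaling the basis, (\ref{ER}) becomes a ${\rm GL}(N,\C)$ elliptic rotator of \cite{RS,KLO}.

Let $|\alpha|$ be the length of the shortest representative of $\alpha$. The proofs of Lemma \ref{laxlem} and of Propositions \ref{analytic}, \ref{props} and \ref{exist} use only three properties of the index group. These are the triangle inequality, the bound $|C_\theta|\le|\alpha||\beta|$, and the bound $\Imm\tau/\delta_\alpha\le\Psi(|\alpha|)$. The first two hold for $(\Z/N)^2$. The next lemma provides the third, with $\Psi(K)=CK^{\nu+3}$ independent of $N$.

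\begin{lemma}\label{approx}
Suppose that $\|n\epsilon\|_\Z\ge\gamma n^{-\nu}$ for all $n\ge1$. For every large prime $N$ there is an integer $p$ such that
$$
|p/N-\epsilon|\le N^{-1/2}\,,\qquad \|np/N\|_\Z\ge\tfrac12\gamma n^{-\nu-3}\quad(0<n<N)\,.
$$
\end{lemma}
\pf
At least $N^{1/2}$ integers $p$ satisfy the first inequality, and they are distinct modulo $N$. Put $n_0=(\gamma N^{1/2}/2)^{1/(\nu+1)}$. For $n\le n_0$ each of these integers satisfies
$$
\|np/N\|_\Z\ge\gamma n^{-\nu}-nN^{-1/2}\ge\tfrac12\gamma n^{-\nu}\,.
$$
In particular, none of them is divisible by $N$.

For $n_0<n<N$, multiplication by $n$ permutes the non-zero residues. So at most $\gamma Nn^{-\nu-3}$ of these residues violate the second inequality. In total we exclude $O(Nn_0^{-\nu-2})=o(N^{1/2})$ values of $p$. \qed

\noindent
{\sl 2. Convergence}\\
Choose $p_1,p_2$ by Lemma \ref{approx}, and choose $l_N$ so that $\theta_N\to\theta$. The maps
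$$
(t,S^0)\mapsto\Phi^N_t(\pi_NS^0)\in\A_{\rho'}
$$
are holomorphic on a common domain (\ref{dom}), and they are bounded there by $2|S^0|_\rho$.

Let $S^0$ be a trigonometric polynomial. By (\ref{X}) and (\ref{taylor}), each Taylor coefficient in $t$ is a finite sum, which involves no reduction modulo $N$ once $N$ is large. Its terms are continuous in $\theta,\epsilon_1,\epsilon_2$. So the Taylor coefficients converge to those of $\Phi_t(S^0)$. By the uniform bound, the maps converge as well.

The same bound and the Cauchy estimates make the maps locally Lipschitz in $S^0$, uniformly in $N$. Trigonometric polynomials are dense in $\A_\rho$, so the convergence holds for all $S^0$. This proves Theorem \ref{largeN}.

For any $d$ and any fixed Bruno frequencies, the same argument applies to an arbitrary sequence $\theta_n\to\theta$. It gives the continuity in $\theta$ and completes part {\bf iii)} of Theorem \ref{main}.

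\subsection{The real form}

Let $\tau\in i\R$ and $b=0$. For a rectangular lattice, $\wp(x)\ge\wp(\frac12)>0$ on the real axis. So (\ref{metric}) is positive definite, and (\ref{ER}) is its Euler--Arnold equation up to the direction of time.

The involution $(S^*)_\alpha=\overline{S_{-\alpha}}$ preserves the bracket, reverses products and commutes with $\J$. By uniqueness, the real flow preserves its fixed points.

For $S=S^*$ with $S_0=0$ we have $L(z)^*=-L(-\bar z)$. Therefore
$$
\overline{H_{k,\mu}}=(-1)^{k+1}H_{k,\tilde\mu}\,,\qquad \tilde\mu(z)=\overline{\mu(-\bar z)}\,.
$$
So the real and imaginary parts of the integrals belong to the hierarchy. This proves Corollary \ref{real}.

\section{Sharpness}

\subsection{Liouville frequencies}

\begin{prop}
Part {\bf iv)} of Theorem \ref{main} holds.
\end{prop}
\pf
If (Dio) fails, there are $\beta_j\in\Z^d$ with $|\beta_j|\to\infty$ and $\delta_{\beta_j}\le|\beta_j|^{-j}$. If (Sub) fails, there are such $\beta_j$ with $\delta_{\beta_j}\le e^{-h|\beta_j|}$ for some $h>0$. Passing to a subsequence, we may assume that $|\beta_1|\ge10$ and $|\beta_{j+1}|\ge10|\beta_j|$.

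Put $c_j=\delta_{\beta_j}^{1/2}$. The element $\sum c_j(T_{\beta_j}+T_{-\beta_j})$ lies in $\A^\infty$, respectively in $\A^{an}$. Since $|\wp(u_{\beta_j})|\sim\delta_{\beta_j}^{-2}$, the terms of the series $H$ are unbounded at this element.

Now assume (\ref{nd}). After passing to a further subsequence, one basis vector $e_i$ realizes the maximum for all $\beta_j$. Take $S^0=T_{e_i}+\sum c_jT_{\beta_j}$. By lacunarity, $e_i+\beta_j$ has no other representation as a sum of two modes of $S^0$. So the coefficient of this mode in $[S^0,\J S^0]$ is
$$
c_j\,C_\theta(e_i,\beta_j)\big(\wp(u_{\beta_j})-\wp(u_{e_i})\big)\,.
$$
Its modulus is at least ${\rm const}\cdot|\beta_j|^{-l}\delta_{\beta_j}^{-1/2}$, which tends to infinity. Hence $[S^0,\J S^0]$ is not the velocity of any $C^1$ curve in the algebra. \qed

\subsection{The commutative torus}

Let $\theta=0$, and number the basis so that $\omega(e_1,e_2)\ne0$. The element $T_{e_1}$ is a stationary solution of (\ref{ER}).

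\begin{prop}\label{ill}
Assume {\rm(Sub)}, and let $t_*>0$. Every neighborhood of $T_{e_1}$ in $\A^\infty$ contains an element $S^0\in\A^{an}$ for which (\ref{ER}) has no solution on $[0,t_*]$ that is real analytic in $t$. This applies to solutions in $\A^{an}$ and, under {\rm(Dio)}, to solutions in $\A^\infty$.
\end{prop}
\pf
Take $S^0=T_{e_1}+\sum_{n\ge n_0}c_nT_{ne_2}$. The Taylor series of a solution at $t=0$ is determined by the equation. It contains only the modes $me_1+ne_2$ with $m,n\ge0$, and such a mode occurs in the coefficient of $t^j$ only if $j<m+n$. So the Fourier coefficients of a solution analytic in $t$ are polynomials in $t$ on all of $[0,t_*]$.

The grading by $n$ shows that, for $n\geq n_0$,
$$
S_{me_1+ne_2}(t)=c_ns_m(t)+(\mbox{terms that depend only on the $c_{n'}$ with $n'<n$})\,.
$$
Here the $s_m$, which depend on $n$, solve the equation linearized at $T_{e_1}$. With $u=u_{e_1}$ and $v=u_{ne_2}$, this equation reads
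$$
s_0=1\,,\qquad \dot s_{m+1}=n\,\omega(e_1,e_2)\big(\wp(v+mu)-\wp(u)\big)s_m\,,\qquad s_{m+1}(0)=0\,.
$$

Put $\mathcal N_j=\mathcal N(v+ju)$, with $\mathcal N$ as in the Appendix, and
$$
\gamma=|\omega(e_1,e_2)|\,|\vartheta'(0)|^2\,\mathcal N(u)^{-2}\,.
$$
By (\ref{wpN}), the product of the coefficients telescopes:
$$
|s_m(t_*)|=\frac{(n\gamma t_*)^m}{m!}\prod_{j=0}^{m-1}\frac{\mathcal N_{j+1}\mathcal N_{j-1}}{\mathcal N_j^2}
=\frac{(n\gamma t_*)^m}{m!}\cdot\frac{\mathcal N_m\,\mathcal N_{-1}}{\mathcal N_{m-1}\,\mathcal N_0}\,.
$$
Take $m=\lfloor n\gamma t_*\rfloor$. The function $\mathcal N$ is bounded, and $\mathcal N_m,\mathcal N_{-1}\ge e^{-o(n)}$ by (Sub). So Stirling's formula gives
$$
|s_m(t_*)|\ge e^{n\gamma t_*-o(n)}\,.
$$

Now put $c_n=\pm e^{-n\gamma t_*/2}$. Choose the signs successively so that
$$
|S_{me_1+ne_2}(t_*)|\ge|c_ns_m(t_*)|\,.
$$
Then the Fourier coefficients of $S(t_*)$ are unbounded, which is impossible. On the other hand, $S^0$ is analytic, and it tends to $T_{e_1}$ in $\A^\infty$ as $n_0\to\infty$. \qed

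Since $t_*$ can be arbitrarily small, part {\bf ii)} fails for $\theta=0$. Under (Br), every solution in $\A^{an}$ is analytic in $t$ by Proposition \ref{uniq}. So the solution with the above initial value cannot be continued to time $t_*$. This gives part {\bf v)} and completes the proof of Theorem \ref{main}.

\medskip
Two questions remain open. In the analytic class we have shown that (Br) is sufficient for the flows and that (Sub) is necessary for the hierarchy; we do not know the exact condition. Also, all our existence results are local in time, and the data in Proposition \ref{ill} are complex. We do not know whether the real solutions of Corollary \ref{real} exist for all time.

\appendix
\section{Appendix. Elliptic functions}

Let $\vartheta$ be the odd Jacobi theta function. It has simple zeros exactly at the points of $\Lambda$, and
$$
\vartheta(z+1)=-\vartheta(z)\,,\qquad\vartheta(z+\tau)=-\e(-\tfrac\tau2-z)\,\vartheta(z)\,.
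$$
The Kronecker function
$$
\phi(u,z)=\frac{\vartheta'(0)\,\vartheta(u+z)}{\vartheta(u)\,\vartheta(z)}
$$
has residue $1$ at $z=0$. It satisfies $\phi(u,z)=\phi(z,u)=-\phi(-u,-z)$ and
$$
\phi(u,z+1)=\phi(u,z)\,,\qquad\phi(u,z+\tau)=\e(-u)\,\phi(u,z)\,.
$$
The classical identity
\begin{equation}\label{wp}
\phi(u,z)\,\phi(-u,z)=\wp(z)-\wp(u)
\end{equation}
and the parity of $\phi$ give, for the functions (\ref{Lax}),
\begin{equation}\label{vfid}
\varphi_\alpha(-z)=-\varphi_{-\alpha}(z)\,,\qquad
\varphi_\alpha(z)\,\varphi_{-\alpha}(z)=\wp(z)-\wp(u_\alpha)\,.
\end{equation}

The function
$$
\mathcal N(z)=|\vartheta(z)|\exp\big(-\pi(\Imm z)^2/\Imm\tau\big)
$$
is $\Lambda$-periodic and is comparable to ${\rm dist}(z,\Lambda)$. By (\ref{wp}) and the parallelogram law,
\begin{equation}\label{wpN}
|\wp(z)-\wp(u)|=|\vartheta'(0)|^2\,\frac{\mathcal N(z+u)\,\mathcal N(z-u)}{\mathcal N(z)^2\,\mathcal N(u)^2}\,.
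\end{equation}

\end{document}
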